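\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cone}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\bb}{{\boldsymbol{\beta}}}
\newcommand{\bg}{{\boldsymbol{\gamma}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}

\title[Moduli spaces of SL conifolds]{Moduli spaces of special Lagrangian
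conifolds: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Pacini's theorem on the deformations
of special Lagrangian (SL) submanifolds of $\C^m$ having both conical
singularities and asymptotically conical ends. In suitable coordinates the SL
equations are polynomial, even when the singularities move. This makes
Lagrangian neighbourhood theorems unnecessary and shows that the obstruction
map is real analytic. The linearized problem is solved, for all rates at once,
by one barrier function and separation of variables.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Let $\C^m$ have its standard Calabi-Yau structure. An $m$-dimensional
submanifold is \textit{special Lagrangian} (SL) if the K\"ahler form and the
imaginary part of the holomorphic volume form both vanish on it. Such
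submanifolds are minimal \cite{HL}, hence never compact. A natural class to
study is that of \textit{conifolds}, whose ends are modelled on cones either
near the vertex (\textit{conically singular}, CS) or near infinity
(\textit{asymptotically conical}, AC).

SL deformation theory starts with McLean's work on smooth compact submanifolds
of Calabi-Yau manifolds \cite{McL}. Marshall \cite{Mar} and Pacini \cite{PaAC}
treated the AC case, and Joyce \cite{JoI}, \cite{JoII} the compact CS case.
Pacini \cite{Pa}, \cite[Theorem 8.8]{PaExt} then allowed both kinds of end. He
proved that the moduli space is locally the zero set of a map between
finite-dimensional spaces and that, if the singularities are stable, it is a
manifold of explicit dimension. Our purpose is to give a simpler proof of this
result, stated below as Theorem \ref{thm:main}.

As explained in the introduction to \cite{Pa}, the original proof depends on
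three pieces of machinery: Lagrangian neighbourhood theorems adapted to the
ends, Joyce's regularity theory \cite{JoI}, and the Fredholm and index theory
of weighted Sobolev spaces \cite{LM}, \cite{PaW}. Recent work on SLs with
conical singularities, such as \cite{DG}, uses a similar framework. We will
not need any of the three, for the following reasons.

First, the nonlinear problem can be written down. The normal graph $\iota+JX$
of a tangent field $X$ is Lagrangian exactly when the 1-form
$$X^\flat-\tfrac12\langle \II(X,\cdot),JX\rangle$$
is closed. To move the singularities we cut off rigid motions in the naive
way, with no attempt to preserve the symplectic form; this adds one explicit
term to the formula. The SL equations are then polynomial equations between
Banach spaces. There is no Moser argument, no patching of neighbourhoods and
no remainder to estimate, and regularity follows from linear interior
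estimates.

Second, the linear problem is elementary. Minimality provides an explicit
superharmonic function, which inverts the Laplacian at one weight. Separation
of variables then reaches any other weight in a single step. The two ranges of
rates treated separately in \cite{Pa} become one case, and the dimension comes
from a single index count. The same argument shows that the obstruction map is
real analytic, and it allows the AC rates to have different signs.

Several ideas are borrowed. Normal graphs are McLean's set-up. The reduction
to the Laplacian on functions, the notion of stability and the use of moment
maps to remove obstructions are due to Joyce \cite{JoII}, and were adapted to
conifolds in \cite{Pa}. The formula above makes explicit, for the foliation by
normal planes, Weinstein's normal form for Lagrangian foliations
\cite[Theorem 7.1]{We}. Separating variables on a cone and treating an end as
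a perturbation of its cone are classical devices, cf.\ \cite{CHS}, \cite{LM},
\cite{Ba}; an argument close to our Lemma \ref{l:cone} also appears in
\cite{CL}. Our set-up uses the flatness of $\C^m$, so it does not replace
Joyce's in a general Calabi-Yau manifold.

The paper is organized as follows. Section \ref{s:geometry} defines conifolds
and describes their closed 1-forms. Section \ref{s:defs} defines the moduli
space and writes nearby conifolds as graphs. Section \ref{s:setup} derives the
polynomial equations, Section \ref{s:laplace} studies the Laplacian, and
Section \ref{s:moduli} proves the theorem. The tools are the inverse function
theorem, de Rham's theorem, eigenfunction expansions on compact manifolds, and
linear elliptic theory on compact domains \cite{GT}.

\medskip

\textbf{Standing assumptions:} As in \cite{Pa}, $m\geq 3$ and $L$ is
connected. Our Laplacian is $\Delta=\dv\nabla$, which is minus that of
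\cite{Pa}.

\section{Geometry of conifolds}\label{s:geometry}

\subsection{Conifolds and weighted spaces}

Let $\langle\cdot,\cdot\rangle$, $J$, $\omega=\langle J\cdot,\cdot\rangle$ and
$\Omega=dz^1\wedge\dots\wedge dz^m$ be the standard structures on $\C^m$. An
immersion $\iota:L^m\to\C^m$ is SL if $\iota^*\omega=0$ and
$\iota^*\Imag\Omega=0$. We view tangent vectors to $L$ as vectors in $\C^m$.
An SL immersion is minimal, its normal bundle is $J(TL)$, and $L$ can be
oriented so that positive orthonormal frames of $TL$ are special unitary bases
of $\C^m$, cf.\ \cite{HL}.

\begin{definition}\label{def:conifold}
Let $L$ be the union of a compact set and of disjoint ends
$S_1,\dots,S_{s+l}$, where $s,l\geq1$. Fix
$\bb=(\bmu,\bl)\in\R^s\times\R^l$, with $\beta_i>2$ for $i\leq s$ (the CS
ends) and $\beta_i<2$ for $i>s$ (the AC ends). An immersion $\iota:L\to\C^m$
is a \textit{conifold with rate} $\bb$ if for each $i$ there are
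\begin{enumerate}
\item a point $p_i\in\C^m$ and a cone
$\cone_i=\{r\theta:r>0,\ \theta\in\Sigma_i\}$, whose link $\Sigma_i$ is a
closed connected submanifold of the unit sphere;
\item coordinates $(\theta,r)$ on $S_i$, ranging over $\Sigma_i\times(0,r_i)$
on a CS end and over $\Sigma_i\times(r_i,\infty)$ on an AC end, in which
$$|\widetilde\nabla^k(\iota-p_i-r\theta)|=O(r^{\beta_i-1-k})
\quad\text{for all }k\geq0.$$
\end{enumerate}
Norms and derivatives here refer to the cone metric $\tg$. We call
$p_i+\cone_i$ the \textit{model} of the end.
\end{definition}

From now on $\iota$ is an SL conifold, with induced metric $g$ and second
fundamental form $\II$. Its cones are SL, being limits of dilations of its
ends. A property holds \textit{along} $S_i$ if it holds on $S_i$ outside some
compact subset of $L$. Let $\chi_i=\chi_i(r)$ be a cut-off function supported
in $S_i$ and equal to $1$ along $S_i$. Let $\rho$ be a positive function on
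$L$ equal to $r$ along the ends. For $\bg\in\R^{s+l}$, the symbol $\rho^\bg$
denotes a positive function equal to $r^{\gamma_i}$ along $S_i$.

Cover $L$ by a locally finite family of coordinate balls which, along each
end, are the dilates by powers of $2$ of finitely many balls in $\cone_i$. We
arrange that the balls of half the radius still cover $L$. When working in one
of these \textit{scaled charts} we also dilate $\C^m$ by the value of
$\rho^{-1}$ at its centre. Then $d\iota$ is uniformly injective and is
uniformly bounded, as is each of its derivatives.

\begin{definition}
Fix $a\in(0,1)$. The Banach space $C^{k,a}_\bg$ consists of the tensors whose
components, in the $g$-orthonormalized coordinate frames of the scaled charts,
have $C^{k,a}$ norm $O(\rho^\bg)$. The Fr\'echet space
$C^\infty_\bg:=\bigcap_kC^{k,a}_\bg$ is thus defined by the conditions
$|\nabla^kT|=O(\rho^{\bg-k})$.
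\end{definition}

Differentiation lowers both $k$ and $\bg$ by one. Multiplication is continuous
and adds the weights. Moreover
\begin{equation}\label{eq:algebra}
\II\in C^\infty_{-1},\qquad
C^{k,a}_{\bb-2}\cdot C^{k,a}_{\bg}\subseteq C^{k,a}_{\bg},
\end{equation}
the second statement because $\rho^{\bb-2}$ is bounded.

We will apply the \textit{interior Schauder estimate} in scaled charts, in the
following form. Suppose $u$ solves a uniformly elliptic linear second-order
equation on the unit ball, with coefficients bounded in $C^{k,a}$ and
right-hand side $v\in C^{k,a}$. Then on the ball of half the radius
$u\in C^{k+2,a}$, with norm at most $C(\|v\|_{C^{k,a}}+\|u\|_{L^2})$. Here $u$
is a $C^2$ solution or, if the coefficients are smooth, an $L^2$ solution in
the sense of distributions.

\subsection{Closed 1-forms}

Assume that no $\beta_i$ is zero. Call $S_i$ a \textit{decaying} end if
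$r^{\beta_i}\to0$ along it. These are the CS ends and the AC ends with
$\beta_i<0$. Let $H^1_*(L)$ be the first cohomology group of the complex of
forms which vanish along the decaying ends, and let $b^1_*(L)$ be its
dimension. If $\bl<0$ this is the compactly supported Betti number $b^1_c(L)$.
If $\bl>0$ it is the number denoted $b^1_{c,\bullet}(L)$ in \cite{PaExt}.

\begin{lemma}\label{l:forms}
Let $Z$ be the Banach space of closed 1-forms in $C^{2,a}_{\bb-1}$. Then
$d:C^{3,a}_\bb\to Z$ is injective and its image has codimension $b^1_*(L)$.
\end{lemma}

\begin{proof}
The map is injective because nonzero constants do not decay. Choose a space
$H$ of smooth closed forms, vanishing along the decaying ends, which maps
isomorphically onto $H^1_*(L)$. Since $S_i$ retracts onto $\Sigma_i$, we can
take these forms to be pulled back from $\Sigma_i$ along each of the other
ends. There they have weight $-1<\beta_i-1$, so $H\subset Z$. We claim that
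$Z=H\oplus d(C^{3,a}_\bb)$.

Let $\alpha\in Z$. Its integral over a fixed curve in $\Sigma_i$, placed at
radius $r$, is $O(r^{\beta_i})$. On a decaying end its periods therefore
vanish, and integrating along rays from the far extremity of the end gives a
primitive $u_i=O(r^{\beta_i})$. After subtracting the forms $d(\chi_iu_i)$ we
may assume that $\alpha$ vanishes along the decaying ends. By de Rham's
theorem $\alpha=\eta+du$, where $\eta\in H$ and $u$ vanishes along those ends.
On the other ends $\beta_i>0$, so integrating $du$ along rays gives
$u=O(r^{\beta_i})$. Thus $u\in C^{3,a}_\bb$.

Finally, suppose $u\in C^{3,a}_\bb$ and $du\in H$. Along each decaying end $u$
is constant, hence zero. So $du$ is trivial in $H^1_*(L)$, and $du=0$.
\end{proof}

\section{Deformations of conifolds}\label{s:defs}

Let $G:=\mathrm{SU}(m)\ltimes\C^m$, and regard its Lie algebra $\fg$ as a
space of affine vector fields on $\C^m$. For $i\leq s$ let $G_i\subset G$ be
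the subgroup which fixes $p_i$ and preserves $p_i+\cone_i$. Choose a
complement $\E_i\subset\fg$ to its Lie algebra $\fg_i$ and set
$\E:=\E_1\times\dots\times\E_s$. For $\xi\in\fg^s$ define
$$\Theta_\xi:=\exp\Big(\sum_{i\leq s}\chi_i\xi_i\Big):L\to G.$$
This acts pointwise on maps $L\to\C^m$. It is a single rigid motion along each
CS end and the identity away from those ends.

\begin{definition}\label{def:moduli}
Consider the conifolds $f:L\to\C^m$ with rate $\bb$ whose AC models are those
of $\iota$ and whose CS models are images of those of $\iota$ under elements
of $G$. Let $\mathcal{N}$ be the set of their classes $[f]$ modulo
diffeomorphisms of $L$ respecting the numbering of the ends. The
neighbourhoods of $[f]$ are generated by the images of the neighbourhoods of
$0$ under
$$\Pi_f:(\xi,V)\mapsto[\Theta_\xi(f+V)],\qquad
(\xi,V)\in\fg^s\times C^\infty_{\bb-1}(L,\C^m),$$
the weighted space being that of $f$. The \textit{moduli space $\M_L$ of SL
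deformations with moving singularities and rate $\bb$} is the connected
component of $[\iota]$ in the set of SL elements of $\mathcal{N}$.
\end{definition}

Reparametrizing $f$, changing the cut-offs, or replacing $f$ by a nearby
$\Theta_{\xi_0}(f+V_0)$ alters $(\xi,V)$ by a local homeomorphism, because
$\Theta_\xi$ is constant along each end. Hence the topology is well defined
and each $\Pi_f$ is continuous and open near $0$.

The next lemma is the ordinary tubular neighbourhood theorem, applied in
scaled charts. For a tangent field $X$ on $L$ set
$$f_{\xi,X}:=\Theta_\xi(\iota+JX).$$

\begin{lemma}\label{l:graph}
The map $(\xi,X)\mapsto[f_{\xi,X}]$ is a homeomorphism from a neighbourhood of
$0$ in $\E\times C^\infty_{\bb-1}(TL)$ onto a neighbourhood of $[\iota]$ in
$\mathcal{N}$.
\end{lemma}

\begin{proof}
For small $\xi$ and $\delta$ define
$T_\xi(x,v):=\Theta_\xi(x)(\iota(x)+Jv)$ on $\{|v|<\delta\rho\}\subset TL$. In
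all but finitely many scaled charts $\Theta_\xi$ is a rigid motion and can be
discarded. So in scaled charts $T_\xi$ has local inverses on balls of uniform
size, with uniform bounds on each derivative. Since $\Pi_\iota$ is continuous
and open, it suffices to prove that our map is injective near $0$, and that
small pairs $(\xi,V)$ can be put in the required form by a continuous
operation fixing $0$.

\textit{Injectivity.} Suppose $f_{\xi',X'}=f_{\xi,X}\circ\phi$. The two sides
have the same vertices and tangent cones, so
$\exp(\xi_i)G_i=\exp(\xi'_i)G_i$ and hence $\xi=\xi'$. The maps $X'$ and
$X\circ\phi$ from $L$ to $TL$ are then lifts of one map through the local
diffeomorphism $T_\xi$. They agree along $S_1$, where $T_\xi$ is injective
because $\Sigma_1$ is embedded. As $L$ is connected they agree everywhere, so
$\phi=\mathrm{id}$ and $X=X'$.

\textit{Reduction to $\xi\in\E$.} Write $\exp\xi_i=\exp\xi_i'\exp\zeta_i$ with
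$\xi'_i\in\E_i$ and $\zeta_i\in\fg_i$. Taking $p_i$ as the origin,
reparametrize each CS end by
$\psi(\theta,r):=(\exp(-\chi_i\zeta_i)\theta,r)$. This turns
$\Theta_\xi(\iota+V)$ into $\Theta_{\xi'}(\iota+V')$ where, along $S_i$,
$$V'=\exp(\zeta_i)\,(w+V)\circ\psi-w,\qquad
w:=\iota-r\theta\in C^\infty_{\beta_i-1}.$$
Thus $(\xi',V')$ depends continuously on $(\xi,V)$.

\textit{Reduction to normal $V$.} For $\xi\in\E$, use the local inverses to
write
$$\Theta_\xi(x)(\iota(x)+V(x))=T_\xi(\phi(x),Y(x)).$$
In a scaled chart $(\phi(x),Y(x))$ is a function of $(x,\xi,V(x))$ with
uniformly bounded derivatives, equal to $(x,0)$ when $V(x)=0$. Hence $\phi$ is
uniformly $C^1$-close to the identity in these charts, and so is a
diffeomorphism. By the chain rule $X:=Y\circ\phi^{-1}$ lies in
$C^\infty_{\bb-1}$ and depends continuously on $(\xi,V)$. By construction
$\Theta_\xi(\iota+V)=f_{\xi,X}\circ\phi$.
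\end{proof}

\begin{remark}
In \cite[Section 4]{PaExt} the topology is described through a family of
Lagrangian neighbourhoods. These are tubular neighbourhoods with the same
bounds as $T_\xi$ in scaled charts, so the proof above applies to them too.
They therefore induce the topology of Definition \ref{def:moduli}.
\end{remark}

\section{Setting up the SL equations}\label{s:setup}

Each $\xi\in\fg$ has the form $\xi=J\nabla h_\xi$ for a unique polynomial
$h_\xi$ on $\C^m$ of degree at most $2$ with $h_\xi(0)=0$, its \textit{moment
map}. Equivalently, $\omega(\xi,\cdot)=-dh_\xi$. Let $A\in\mathfrak{su}(m)$ be
the linear part of $\xi$ and let $e_k$ be a positive orthonormal frame of
$TL$. As $\iota$ is minimal,
\begin{equation}\label{eq:harmonic}
\Delta(h_\xi\circ\iota)=\sum_k\operatorname{Hess}h_\xi(e_k,e_k)
=\sum_k\langle Ae_k,Je_k\rangle=\Imag\tr A=0.
\end{equation}

Given $(\xi,X)\in\E\times C^{2,a}_{\bb-1}(TL)$, write $z:=\iota+JX$ and define
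\begin{align*}
Q(\xi,X)&:=X^\flat-\tfrac12\langle\II(X,\cdot),JX\rangle
-\sum_{i\leq s}h_{\xi_i}(z)\,d\chi_i,\\
M(\xi,X)&:=d(JX)+\sum_{i\leq s}d\chi_i\otimes\xi_i(z),\\
F(\xi,X)&:=\Imag\det\big(I+M(\xi,X)\big).
\end{align*}
Here $M$ is a $\C^m$-valued 1-form. We regard it as a complex $m\times m$
matrix by expanding the vectors $M(e_k)$ in the complex basis $e_1,\dots,e_m$.

\begin{prop}\label{prop:equations}
The maps $Q$ and $F$ are continuous polynomials on
$\E\times C^{2,a}_{\bb-1}(TL)$, with values in $C^{2,a}_{\bb-1}(T^*L)$ and
$C^{1,a}_{\bb-2}(L)$ respectively. For $f=f_{\xi,X}$ we have
$$f^*\omega=-d\big(Q(\xi,X)\big),\qquad
f^*\Imag\Omega=F(\xi,X)\,\mathrm{vol}_g.$$
\end{prop}

\begin{proof}
The terms containing $\xi$ are polynomial and supported in a fixed compact
set. By \eqref{eq:algebra}, $Q$ and $M$ are therefore continuous polynomials
with values in $C^{2,a}_{\bb-1}$ and $C^{1,a}_{\bb-2}$. The latter space is
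closed under products, and $F$ is a polynomial in $M$ without constant term.
This proves the first statement.

Let $U:L\to\mathrm{SU}(m)$ be the linear part of $\Theta_\xi$. The $\chi_i$
have disjoint supports, so
$$U^{-1}df=dz+\sum d\chi_i\otimes\xi_i(z)=d\iota+M.$$
Since $U$ preserves $\Omega$, we get $f^*\Omega=\det(I+M)\,\mathrm{vol}_g$.
Since it preserves $\omega$,
$$f^*\omega=z^*\omega+\sum d\chi_i\wedge\omega(\xi_i(z),dz)
=z^*\omega+d\Big(\sum h_{\xi_i}(z)\,d\chi_i\Big).$$
As $\omega$ has constant coefficients and $\iota^*\omega=0$, any map
$V:L\to\C^m$ satisfies
$$(\iota+V)^*\omega=d\big(\omega(V,d\iota)+\tfrac12\omega(V,dV)\big).$$
For $V=JX$ we have $\omega(V,d\iota)=-X^\flat$ and, since $JX$ is normal,
$\omega(V,dV)=\langle JX,dX\rangle=\langle JX,\II(X,\cdot)\rangle$.
\end{proof}

For small $(\xi,X)$, the immersion $f_{\xi,X}$ is thus SL if and only if
\begin{equation}\label{eq:SL}
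Q(\xi,X)\in Z,\qquad F(\xi,X)=0.
\end{equation}

\begin{lemma}\label{l:regularity}
The solutions of \eqref{eq:SL} in a small ball about $0$ lie in
$\E\times C^\infty_{\bb-1}$. On this set of solutions the $C^{2,a}_{\bb-1}$
and $C^\infty_{\bb-1}$ topologies agree.
\end{lemma}

\begin{proof}
Work in a scaled chart with coordinates $y$. Write $X=X^p\partial_p$, so that
$\|X^p\|_{C^{2,a}}=O(\rho^{\bb-2})$. Let $g_f$ be the metric induced by
$f=f_{\xi,X}$. As $f$ is minimal and Lagrangian,
$\omega(g_f^{jk}\partial_j\partial_kf,\partial_qf)=0$. Second derivatives of
$X$ enter this equation only through the term
$g_f^{jk}\partial_j\partial_kX^p\,\omega(UJ\partial_p\iota,\partial_qf)$, whose
last factor is close to the invertible matrix $-g_{pq}$. Hence
$$g_f^{jk}\,\partial_j\partial_kX^p=R^p,$$
where $g_f^{jk}$ and $R^p$ are smooth functions of $(y,\xi,X,\partial X)$,
with bounds independent of the chart. In all but finitely many charts $\xi$
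drops out, and then $R^p$ vanishes at $(X,\partial X)=0$ because $\iota$ is
minimal.

A bound on $X$ in $C^{n,a}_{\bb-1}$, $n\geq2$, therefore bounds the
coefficients in $C^{n-1,a}$ and gives $\|R^p\|_{C^{n-1,a}}=O(\rho^{\bb-2})$.
The Schauder estimate, applied to each $X^p$, then bounds $X$ in
$C^{n+1,a}_{\bb-1}$. By induction the solutions form a bounded subset of
$\E\times C^\infty_{\bb-1}$. The second statement follows by applying the
interpolation inequality $\|u\|_{C^n}^2\leq C\|u\|_{C^0}\|u\|_{C^{2n}}$, in
each chart, to the difference of two solutions.
\end{proof}

We now take $\alpha=Q(\xi,X)$ as the unknown in place of $X$. To lighten the
notation we write $h_i:=h_{\xi_i}\circ\iota$.

\begin{prop}\label{prop:setup}
Near $[\iota]$, the set of SL elements of $\mathcal{N}$ is homeomorphic to the
zero set of a real analytic map $\tilde F:\E\times Z\to C^{1,a}_{\bb-2}$,
defined near $0$. Its linearization at $0$ is
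\begin{equation}\label{eq:P}
P(\xi,\alpha)=\dv\alpha^\sharp+\Delta\Big(\sum_{i\leq s}\chi_ih_i\Big).
\end{equation}
\end{prop}

\begin{proof}
The linear part of $(\xi,X)\mapsto(\xi,Q(\xi,X))$ is
$(\xi,X)\mapsto(\xi,X^\flat-\sum h_i\,d\chi_i)$, which is invertible. So this
map has an analytic local inverse $(\xi,\alpha)\mapsto(\xi,X(\xi,\alpha))$.
For $\alpha\in Z$ set $\tilde F(\xi,\alpha):=F(\xi,X(\xi,\alpha))$. The first
statement follows from Lemmas \ref{l:graph} and \ref{l:regularity}.

The linear part of $F$ is that of
$\Imag\tr M=\sum_k\langle M(e_k),Je_k\rangle$, namely
$\dv X+\sum\langle\nabla h_i,\nabla\chi_i\rangle$. Substituting
$X=\alpha^\sharp+\sum h_i\nabla\chi_i$ and using \eqref{eq:harmonic} gives
\eqref{eq:P}.
\end{proof}

\section{The Laplace operator on SL conifolds}\label{s:laplace}

\begin{definition}\label{def:exceptional}
A number $\gamma$ is \textit{exceptional} for $\cone_i$ if this cone carries a
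nonzero harmonic function of the form $r^\gamma\sigma(\theta)$. The rate $\bb$
is \textit{non-exceptional} if no $\beta_i$ is exceptional for $\cone_i$. We
denote by $d_i$ the number of linearly independent harmonic functions
$r^\gamma\sigma(\theta)$ on $\cone_i$ with $0\leq\gamma\leq\beta_i$.
\end{definition}

With $t=\log r$, the Laplacian of a cone with link $\Sigma$ is
$r^{-2}(\partial_t^2+(m-2)\partial_t+\Delta_\Sigma)$. Let $\sigma_j$ be an
orthonormal basis of eigenfunctions, with
$\Delta_\Sigma\sigma_j=-\kappa_j\sigma_j$. On the coefficient of $\sigma_j$
the operator $r^2\Delta$ acts as
\begin{equation}\label{eq:modes}
(\partial_t-\gamma_j^+)(\partial_t-\gamma_j^-),
\end{equation}
where $\gamma^+_j\geq0$ and $\gamma_j^-\leq2-m$ are the roots of
$\gamma(\gamma+m-2)=\kappa_j$. These roots are the exceptional numbers. They
form a discrete set which contains $0$ and misses $(2-m,0)$.

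For the rest of the paper $\bb$ is non-exceptional and $\bl>2-m$. Fix
$\nu\in(2-m,0)$ smaller than every $\beta_i$. We abbreviate the spaces of
functions $C^{3,a}_\bg$ and $C^{1,a}_{\bg-2}$ to $A_\bg$ and $B_\bg$. On a
cone, the weight $(\gamma,\gamma')$ means $\gamma$ at the vertex and $\gamma'$
at infinity. A single number means the same weight on all ends.

\subsection{The cones}

\begin{lemma}\label{l:cone}
On $\cone_i$, the map $\Delta:A_\gamma\to B_\gamma$ is an isomorphism for
$\gamma=\nu$ and for $\gamma=\beta_i$. The map
$\Delta:A_{(\nu,\beta_i)}\to B_{(\nu,\beta_i)}$ is surjective, with kernel of
dimension $d_i$. The same holds for every metric on $\cone_i$ sufficiently
close to $\tg$ in $C^{2,a}_0$.
\end{lemma}

\begin{proof}
By \eqref{eq:modes}, the coefficient of $\sigma_j$ in a harmonic function is a
combination of $r^{\gamma_j^+}$ and $r^{\gamma_j^-}$. If the function is
$O(r^\gamma+r^{\gamma'})$ on the whole cone, with $\gamma\leq\gamma'$, only
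exponents in $[\gamma,\gamma']$ can occur. This determines the three kernels.

Now let $\gamma\in\{\nu,\beta_i\}$ and
$v=r^{\gamma-2}\sum v_j(t)\sigma_j\in B_\gamma$. For
$u=r^\gamma\sum u_j(t)\sigma_j$ the equation $\Delta u=v$ reads
$$(\partial_t-c_j^+)(\partial_t-c_j^-)u_j=v_j,\qquad
c_j^\pm:=\gamma_j^\pm-\gamma,$$
and $|c_j^\pm|\geq\delta$ for some $\delta>0$. The operator $\partial_t-c$ has
a fundamental solution equal to $\pm e^{ct}$ on the half-line where this
decays, and to zero on the other. So our equation has a fundamental solution
$k_j$ with $|k_j|\leq k:=e^{-\delta|t|}*e^{-\delta|t|}\in L^1(\R)$. Set
$u_j:=k_j*v_j$. By Minkowski's inequality,
$$\sup_t\Big(\sum_j u_j(t)^2\Big)^{1/2}\leq
\|k\|_{L^1}\,\sup_t\Big(\sum_j v_j(t)^2\Big)^{1/2}<\infty.$$
Thus $u$ is a distributional solution whose $L^2$ norm in scaled charts is
$O(r^\gamma)$. The Schauder estimate gives $u\in A_\gamma$. The third map is
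surjective because $B_{(\nu,\beta_i)}=B_\nu+B_{\beta_i}$.

The last statement holds because surjectivity with kernel of a given finite
dimension is an open condition on bounded operators.
\end{proof}

\subsection{The conifold}

\begin{lemma}\label{l:barrier}
On $L$, the map $\Delta:A_\nu\to B_\nu$ is an isomorphism.
\end{lemma}

\begin{proof}
Set $q:=1+|\iota|^2$. Then $|\nabla q|^2\leq4q$ and, by minimality,
$\Delta q=2m$. Hence
$$\Delta q^{\nu/2}\leq\nu(\nu+m-2)\,q^{\nu/2-1}<0$$
on all of $L$. Along the ends,
$\Delta\rho^\nu=(\nu(\nu+m-2)+o(1))\rho^{\nu-2}$. For a large constant $N$,
the function $b_\nu:=\rho^\nu+Nq^{\nu/2}$ therefore satisfies
$$\rho^\nu\leq b_\nu\leq C\rho^\nu,\qquad
\Delta b_\nu\leq-C^{-1}\rho^{\nu-2}.$$

Given $v\in B_\nu$, solve $\Delta u_n=v$ with zero boundary values on an
exhaustion of $L$ by smooth compact domains. The maximum principle gives
$|u_n|\leq C'b_\nu$, with $C'$ independent of $n$. By the Schauder estimate a
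subsequence converges to a solution in $A_\nu$.

Suppose $u\in A_\nu$ is harmonic, and choose $\nu'\in(2-m,\nu)$. For any
$\varepsilon>0$ we have $|u|\leq\varepsilon(1+b_{\nu'})$ along every end,
hence everywhere by the maximum principle. So $u=0$.
\end{proof}

\begin{prop}\label{prop:laplace}
Set $D:=\{u\in A_{(\nu,\bl)}:\Delta u\in B_\bb\}$, where the weight $\nu$ is
used on all CS ends.
\begin{enumerate}
\item The subspace $A_\bb\subset D$ has codimension $\sum_{i\leq s}d_i$.
\item The map $\Delta:D\to B_\bb$ is surjective, with kernel of dimension
$\sum_{i>s}d_i$.
\end{enumerate}
\end{prop}

\begin{proof}
On $S_i$ the tensor $g-\tg$ has weight $\beta_i-2$, so it tends to zero in
scaled charts. Cutting it off far along the end, we obtain a metric $g_i$ on
the whole of $\cone_i$ to which Lemma \ref{l:cone} applies. For this proof we
shrink $S_i$, and the support of $\chi_i$, so that $g=g_i$ on $S_i$. Let
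$K_i\subset A_{(\nu,\beta_i)}(\cone_i)$ be the $d_i$-dimensional space of
$g_i$-harmonic functions.

Let $\gamma$ be the more restrictive of the weights $\nu$, $\beta_i$ on $S_i$:
thus $\gamma=\beta_i$ on a CS end and $\gamma=\nu$ on an AC end. We claim:
\begin{quote}
If $u\in A_{(\nu,\bl)}$ and $\Delta u$ is of class $B_\gamma$ along $S_i$,
there is a unique $w\in K_i$ such that $u-w$ is of class $A_\gamma$ along
$S_i$.
\end{quote}
Indeed, on $(\cone_i,g_i)$ there is $u'\in A_\gamma$ with
$\Delta u'=\Delta(\chi_iu)$, and we can take $w:=\chi_iu-u'$. For uniqueness,
note that an element of $K_i$ already has weight $\gamma$ at the extremity of
$\cone_i$ opposite to $S_i$. If it also has weight $\gamma$ along $S_i$, it
lies in $A_\gamma(\cone_i)$ and so vanishes.

Applied to the CS ends, the claim gives
$D=A_\bb\oplus\bigoplus_{i\leq s}\chi_iK_i$. This proves (1). Applied to the
AC ends, it gives
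$$\{u\in A_{(\nu,\bl)}:\Delta u\in B_\nu\}
=A_\nu\oplus\bigoplus_{i>s}\chi_iK_i.$$
By Lemma \ref{l:barrier}, $\Delta$ maps the first summand isomorphically onto
$B_\nu$. Its kernel in $A_{(\nu,\bl)}$, which is also its kernel in $D$, thus
has dimension $\sum_{i>s}d_i$.

Finally, let $v\in B_\bb$. For $i>s$ solve $\Delta u_i=\chi_iv$ on
$(\cone_i,g_i)$ with $u_i\in A_{\beta_i}$. Then
$v-\sum_{i>s}\Delta(\chi_iu_i)$ vanishes along the AC ends, so it lies in
$B_\nu$ and equals $\Delta u_0$ for some $u_0\in A_\nu$. The function
$u_0+\sum_{i>s}\chi_iu_i$ lies in $D$ and has Laplacian $v$.
\end{proof}

\section{Moduli spaces of SL conifolds}\label{s:moduli}

By \eqref{eq:harmonic}, constants and moment maps are harmonic on any SL cone.
Joyce's stability condition asks that they account for all homogeneous
harmonic functions of degree between $0$ and $2$.

\begin{definition}\label{def:stable}
For $i\leq s$, the singularity with cone $\cone_i$ is \textit{stable} if
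$\overline{\cone_i}$ is not a plane and the harmonic functions
$r^\gamma\sigma(\theta)$ on $\cone_i$ with $0\leq\gamma\leq2$ span a space of
dimension
$$1+2m+(m^2-1-\dim G_i)=1+\dim\E_i.$$
Following \cite{PaExt}, we write $\bmu=2+\epsilon$ when each $\mu_i$ is so
close to $2$ that $(2,\mu_i]$ contains no exceptional number for $\cone_i$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\iota:L\to\C^m$ be an SL conifold with $s$ CS ends, $l$ AC ends and
non-exceptional rate $(\bmu,\bl)$, where $2-m<\bl<2$. Then near $[\iota]$ the
moduli space $\M_L$ is homeomorphic to the zero set of a real analytic map
$\Phi:\mathcal{I}\to\mathcal{O}$, defined near $0$, between finite-dimensional
vector spaces.

If all singularities are stable and $\bmu=2+\epsilon$, then
$\mathcal{O}=\{0\}$ and $\M_L$ is a smooth manifold of dimension
\begin{equation}\label{eq:dimension}
\dim\mathcal{I}=b^1_*(L)-s+\sum_{i>s}d_i.
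\end{equation}
In particular:
\begin{enumerate}
\item For $\bl\in(2-m,0)$ the dimension is $b^1_c(L)-s$.
\item For $\bl\in(0,2)$ the dimension is
$b^1_{c,\bullet}(L)-s+\sum_{i>s}d_i$, the sum running over the $l$ AC ends.
\end{enumerate}
\end{theorem}

\begin{proof}
\textit{The local model.} Let $\tilde F$ and $P$ be as in Proposition
\ref{prop:setup}. By Proposition \ref{prop:laplace}, $\Delta:A_\bb\to B_\bb$
is Fredholm of index $\sum_{i>s}d_i-\sum_{i\leq s}d_i$. By Lemma
\ref{l:forms}, the map $u\mapsto(0,du)$ embeds $A_\bb$ in $\E\times Z$ with
codimension $\dim\E+b^1_*(L)$. Since $P(0,du)=\Delta u$, the operator $P$ is
Fredholm and
\begin{equation}\label{eq:index}
\operatorname{ind}P=b^1_*(L)+\sum_{i>s}d_i-\sum_{i\leq s}(d_i-\dim\E_i).
\end{equation}

Let $\mathcal{I}$ be the kernel of $P$ and let $\mathcal{O}$ be a complement
to its image. By the analytic implicit function theorem,
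$\tilde F^{-1}(\mathcal{O})$ is, near $0$, an analytic graph over
$\mathcal{I}$. Restricting $\tilde F$ to this graph gives an analytic map
$\Phi:\mathcal{I}\to\mathcal{O}$ with $\Phi^{-1}(0)\simeq\tilde F^{-1}(0)$. By
Proposition \ref{prop:setup} this describes all SL elements of $\mathcal{N}$
near $[\iota]$. Passing to the connected component $\M_L$ loses nothing near
$[\iota]$, because real analytic sets are locally connected
\cite[Section 2]{BM}.

\textit{The stable case.} The hypotheses now say that $d_i=1+\dim\E_i$ for
$i\leq s$. So \eqref{eq:index} equals the right-hand side of
\eqref{eq:dimension}, and we must show that $P$ is surjective. By
\eqref{eq:harmonic} there is a linear map
\begin{equation}\label{eq:fill}
\R^s\times\E\to D/A_\bb,\qquad (c,\xi)\mapsto\sum_{i\leq s}\chi_i(c_i+h_i).
\end{equation}

This map is injective. Indeed, suppose $c_i+h_i=O(r^{\mu_i})$ along $S_i$.
Take $p_i$ as the origin and split the polynomial $c_i+h_{\xi_i}$ into
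homogeneous parts $q_0+q_1+q_2$. Since $\iota=r\theta+o(r)$, we find that
$q_0=0$ and that $q_1$ vanishes on $\cone_i$. As $\cone_i$ is Lagrangian, the
constant vector $J\nabla q_1$ is then tangent to it. If this vector were
nonzero, $\overline{\cone_i}$ would be invariant under a line of translations,
hence smooth at its vertex, hence a plane. So $q_1=0$. Since $\mu_i>2$, it
follows that $q_2$ vanishes on $\cone_i$. The linear field
$\xi_i=J\nabla q_2$ is thus tangent to $\cone_i$, so
$\xi_i\in\fg_i\cap\E_i=\{0\}$. Then also $c_i=0$.

By Proposition \ref{prop:laplace}(1) the two spaces in \eqref{eq:fill} have
the same dimension. Every element of $D$ can therefore be written as
$u+\sum\chi_i(c_i+h_i)$ with $u\in A_\bb$, and its Laplacian is
$$P\Big(\xi,\ du+\sum c_i\,d\chi_i\Big).$$
By Proposition \ref{prop:laplace}(2), $P$ is surjective. Hence
$\mathcal{O}=\{0\}$, and the small solutions of \eqref{eq:SL} form a
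submanifold $\tau\mapsto(\xi_\tau,X_\tau)$ of dimension \eqref{eq:dimension}.

\textit{Change of chart.} Every point of $\M_L$ satisfies the same hypotheses
as $\iota$, so it is the centre of such a chart. The function $X_\tau(x)$ has
locally bounded derivatives of all orders in $\tau$ and, by the proof of Lemma
\ref{l:regularity}, in $x$. It is therefore jointly smooth. The components of
$\xi$ and of the values $X(x)$ are linear functionals which separate vectors,
so near any point finitely many of them are coordinates on the submanifold. In
Lemma \ref{l:graph} these quantities are produced by the finite-dimensional
inverse function theorem, so they vary smoothly along the smooth family given
by any other chart. The transition maps are thus smooth.
\end{proof}

\begin{remark}
The injectivity of \eqref{eq:fill} uses only that no CS cone is a plane. Under
that assumption alone, the proof gives
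$\dim\mathcal{O}\leq\sum_{i\leq s}(d_i-1-\dim\E_i)$. In all cases
$\dim\mathcal{I}-\dim\mathcal{O}$ is given by \eqref{eq:index}.
\end{remark}

\begin{remark}
The argument also works for $s=0$. The only change occurs when $\bl>0$: the
map $d$ of Lemma \ref{l:forms} then annihilates the constants, and the
dimension drops by one. This recovers the theorem of Marshall \cite{Mar} and
Pacini \cite{PaAC} on AC SLs.
\end{remark}

\end{document}
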